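\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{exam}[thm]{Example}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\hull}{hull}

\title[A short proof of the satellite-dismantling criterion]{A short proof of the satellite-dismantling criterion for visual right-angled Artin subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cashen and Edletzberger use satellite-dismantling sequences of the presentation graph to characterize the one-ended, 2--dimensional right-angled Coxeter groups that have a finite index visual right-angled Artin subgroup.

We give a short proof of their theorem that uses only paths in graphs and trees. We show that the Dani--Levcovitz conditions say exactly that vertex links are convex in a pair of trees, and then build the dismantling sequence greedily, in reverse, starting from a square.
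\end{abstract}

\maketitle

\section{Introduction}

Two non-adjacent vertices $a$ and $b$ of a graph $\Gamma$ determine an infinite order element $ab$ of the right-angled Coxeter group (RACG) $W_\Gamma$. A subgraph $\Lambda$ of the complement of $\Gamma$ therefore determines a subgroup of $W_\Gamma$, with one generator for each edge. It is called a \emph{visual} right-angled Artin (RAAG) subgroup if its relations all follow from commutations between these generators. When does $W_\Gamma$ have such a subgroup of finite index?

Suppose $W_\Gamma$ is one-ended and 2--dimensional, that is, $\Gamma$ is incomplete and triangle-free with no separating clique. Extending work of LaForge, Dani and Levcovitz \cite{DL} found graph conditions that decide whether a given $\Lambda$ works. A graph meeting them is called a \emph{FIDL--$\Lambda$}. Cashen and Edletzberger \cite[Theorem~4.7]{CE} then removed $\Lambda$ from the question: a FIDL--$\Lambda$ exists if and only if $\Gamma$ can be reduced to a square by deleting satellite vertices, without creating separating cliques, in an order that satisfies a compatibility condition $(\dagger)$. We reprove this as Theorem~\ref{main}.

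The proof in \cite{CE}, which is the only earlier one we know, works from $\Gamma$ down to the square. Its hard step is to find a leaf of $\Lambda$ whose deletion creates no separating clique. That step uses one-endedness of the RAAG, an analysis of the graph of diagonals of squares, the description of two-ended splittings of $W_\Gamma$ by cuts of $\Gamma$, and the absence of crossing cuts, which comes from JSJ theory. For the converse, the Dani--Levcovitz conditions are checked by induction along a sequence of coning operations.

We make two changes. First, the Dani--Levcovitz conditions are \emph{equivalent} to convexity of all vertex links in $\Lambda$ (Proposition~\ref{convex}). Condition $(\dagger)$ is the same convexity, written out one vertex at a time (Lemma~\ref{translate}), so the coning induction is not needed. Second, we work from the square up to $\Gamma$. Adding a vertex with two non-adjacent neighbors never creates a separating clique, and nearest point projection in $\Lambda$ shows that a suitable vertex is always available (Lemma~\ref{grow}). This replaces the hard step. The proof uses no group theory and quotes no outside result. As a by-product, Section~\ref{search} finds a FIDL--$\Lambda$, if there is one, in polynomial time.

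Several ingredients come from \cite{CE}. Necessity of link convexity is their Lemma~3.3, which we prove differently. They apply the Dani--Levcovitz conditions at a leaf in the proof of their Theorem~4.1, and use a closed walk in a tree in the proof of their Proposition~3.6. Our Lemma~\ref{translate} adapts the bookkeeping in the proof of their Theorem~4.7. In combinatorics, a family of sets that are all convex in one tree is known as a \emph{hypertree}; see \cite{BDCV} for the relation between hypertrees and vertex elimination orderings. Condition \eqref{star} below is a form of the running intersection property \cite{BFMY}.

\section{Preliminaries}

\subsection{Graphs}
Graphs are finite and simplicial, and we identify an induced subgraph with its vertex set. The \emph{link} $\lk(v)$ is the set of neighbors of $v$ in $\Gamma$; a subscript indicates a link taken in a subgraph. Cycles are embedded, while walks may repeat vertices. We write $A*B\subset\Gamma$ if every vertex of $A$ is adjacent to every vertex of $B$. A \emph{square} is an induced 4--cycle $\{a,a'\}*\{b,b'\}$, and $\{a,a'\}$ and $\{b,b'\}$ are its \emph{diagonals}.

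A clique $K$, possibly empty, is \emph{separating} if $\Gamma-K$ has at least two components. A graph with no separating clique is connected and has no cut vertex, so if it is incomplete then it contains a cycle.

A vertex $x$ is a \emph{satellite} of $v\neq x$ if $\lk(x)\subset\lk(v)$. A \emph{satellite-dismantling sequence} is a chain of induced subgraphs $\Gamma=\Gamma_n\supset\dots\supset\Gamma_0$ in which each $\Gamma_i$ is obtained from $\Gamma_{i+1}$ by deleting one vertex that is a satellite in $\Gamma_{i+1}$.

\subsection{Dani--Levcovitz conditions}
A \emph{tree pair} $\Lambda$ for $\Gamma$ consists of a proper coloring of $\Gamma$ in red and blue, together with a tree on the red vertices and a tree on the blue vertices. No edge of these trees is an edge of $\Gamma$. The words `adjacent' and `neighbor' refer to $\Gamma$ unless a tree is mentioned.

For $x$ and $y$ of the same color, $[x,y]$ is the path between them in $\Lambda$. For a set of vertices $X$, let $\hull(X)$ be the union of the vertex sets of the paths $[x,y]$, over all $x,y\in X$ of the same color. The set $X$ is \emph{convex} if $\hull(X)=X$.

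Let $\Gamma$ be incomplete and triangle-free with no separating clique. As in \cite[Section~2.3]{CE}, a \emph{FIDL--$\Lambda$} (finite index Dani--Levcovitz $\Lambda$) is a tree pair with the following two properties.
\begin{itemize}
\item[$\mathcal R_3$:] Every square $\{a,a'\}*\{b,b'\}$ of $\Gamma$ satisfies $[a,a']*[b,b']\subset\Gamma$.
\item[$\mathcal R_4$:] Every edge $ab$ of every cycle $\gamma$ of $\Gamma$ lies in a square $\{a,a'\}*\{b,b'\}$ with $a',b'\in\hull(\gamma)$.
\end{itemize}
The remaining conditions of \cite{DL} amount, in this setting, to $\Lambda$ being a tree pair.

\section{FIDL--\texorpdfstring{$\Lambda$}{Lambda} and convexity of links}

\begin{prop}\label{convex}
Let $\Gamma$ be an incomplete, triangle-free graph with no separating clique. A tree pair for $\Gamma$ is a FIDL--$\Lambda$ if and only if every link is convex.
\end{prop}

\begin{proof}
Suppose links are convex. If $\{a,a'\}*\{b,b'\}$ is a square, then each vertex of $[a,a']$ is adjacent to $b$ and $b'$, hence to all of $[b,b']$. This is $\mathcal R_3$.

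For $\mathcal R_4$, write the cycle as $a_0,b_0,a_1,b_1,\dots,a_k=a_0$, with $a_0b_0$ the given edge. The paths $[a_i,a_{i+1}]\subset\lk(b_i)$ concatenate to a closed walk in a tree. The first edge $a_0a'$ of $[a_0,a_1]$ must therefore also lie in $[a_i,a_{i+1}]$ for some $0<i<k$. Then $\{a_0,a'\}*\{b_0,b_i\}$ is the required square.

Conversely, suppose $\mathcal R_3$ and $\mathcal R_4$ hold. For a cycle $\gamma$, let $T_\gamma$ be the subtree of $\Lambda$ spanned by its red vertices. The leaves of $T_\gamma$ lie on $\gamma$, and we claim:
\begin{equation}\label{leaf}
\begin{minipage}{.82\textwidth}
If $x$ is a leaf of $T_\gamma$ and $x'$ is its neighbor in $T_\gamma$, then both neighbors of $x$ along $\gamma$ are adjacent to $x'$.
\end{minipage}
\end{equation}
Indeed, for an edge $xy$ of $\gamma$, condition $\mathcal R_4$ gives a square $\{x,z\}*\{y,y'\}$ with $z\in T_\gamma-\{x\}$. Since $x'\in[x,z]$, condition $\mathcal R_3$ makes $x'$ adjacent to $y$.

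Now take distinct $a,b\in\lk(v)$, say red. By induction on the length of $[a,b]$, it suffices to show that the vertex following $a$ on $[a,b]$ lies in $\lk(v)$. As $v$ is not a cut vertex, some cycle $\gamma$ passes consecutively through $a,v,b$. Choose one with $T_\gamma$ as small as possible.

Suppose $T_\gamma$ has a leaf $x\notin\{a,b\}$. By \eqref{leaf}, replacing $x$ by $x'$ in the path $\gamma-\{v\}$ gives a walk from $a$ to $b$. This walk avoids $v$, and its red vertices lie in the tree $T_\gamma-\{x\}$. Shortening it to an embedded path and closing up through $v$ contradicts the choice of $\gamma$. Hence $T_\gamma=[a,b]$, and \eqref{leaf} at the leaf $a$ finishes the proof.
\end{proof}

\section{Satellite-dismantlability}

The first lemma enlarges a convex subgraph by one vertex.

\begin{lem}\label{grow}
Let $\Gamma$ be a graph with no separating clique, and let $\Lambda$ be a tree pair in which every link is convex. Let $S\neq\Gamma$ be a convex, connected, incomplete induced subgraph. Then some vertex $x\notin S$ is joined to $S$ by an edge of $\Lambda$ and has at least two neighbors in $S$.
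\end{lem}

\begin{proof}
The subgraph $S$ meets each tree of $\Lambda$ in a nonempty subtree. Let $\pi(y)$ be the vertex of $S$ nearest to $y$ in $\Lambda$. Convexity of links has two consequences.
\begin{enumerate}
\item[(a)] If $s\in S$ is adjacent to $y$, then $s$ is adjacent to all of $[y,\pi(y)]$. This is because $s$ has a neighbor $t\in S$, and $[y,\pi(y)]\subset[y,t]\subset\lk(s)$.
\item[(b)] If $y,z\in\lk(p)$ and $\pi(y)\neq\pi(z)$, then $p$ has two neighbors in $S$. This is because $\pi(y),\pi(z)\in[y,z]\subset\lk(p)$.
\end{enumerate}

Fix a component $C$ of $\Gamma-S$. The vertices of $S$ that have a neighbor in $C$ do not form a clique, since that clique would separate $C$ from the rest of the incomplete graph $S$. So there is a path $p_0,p_1,\dots,p_k$ with interior in $C$ whose endpoints are distinct, non-adjacent vertices of $S$.

If $\pi(p_{i-1})=\pi(p_{i+1})$ for all $0<i<k$, then $p_k=\pi(p_k)$ equals either $\pi(p_0)$ or $\pi(p_1)$. But $\pi(p_0)=p_0$, and $\pi(p_1)$ is adjacent to $p_0$ by (a), so neither is possible. By (b), then, some $p_i\in C$ has two neighbors in $S$. By (a), both are adjacent to the last vertex $x$ of $[p_i,\pi(p_i)]$ outside $S$.
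\end{proof}

The second lemma expresses convexity of links in terms of an ordering of the vertices.

\begin{lem}\label{translate}
Let $\Gamma_0\subset\dots\subset\Gamma_n=\Gamma$ be connected induced subgraphs, with $\Gamma_0$ a square and $\Gamma_{i+1}-\Gamma_i=\{x_{i+1}\}$. Put $N_i:=\lk(x_{i+1})\cap\Gamma_i$. Let $\Lambda$ be a tree pair whose edges are the diagonals of $\Gamma_0$ and, for each $i<n$, one edge $x_{i+1}v_i$ with $v_i\in\Gamma_i$. Then every link is convex if and only if, for all $i<n$:
\begin{enumerate}
\item[(i)] $N_i\subset\lk(v_i)$; and
\item[(ii)] $v_i\in N_j$ whenever $i<j<n$, $x_{i+1}\in N_j$, and $N_j\cap\Gamma_i\neq\emptyset$.
\end{enumerate}
\end{lem}

\begin{proof}
A set $N$ of vertices of one color is convex if and only if, for all $i<n$,
\begin{equation}\label{star}
x_{i+1}\in N\ \text{ and }\ N\cap\Gamma_i\neq\emptyset\quad\Longrightarrow\quad v_i\in N.
\end{equation}
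The condition is necessary because the path in $\Lambda$ from $x_{i+1}$ to any vertex of $\Gamma_i$ of its color begins with the edge $x_{i+1}v_i$. It is sufficient because it shows, by induction on $i$, that $N\cap\Gamma_i$ is empty or spans a connected subgraph of $\Lambda$.

Fix $i$ and consider \eqref{star} for $N=\lk(y)$. If $y\in\Gamma_i$, then $N$ meets $\Gamma_i$ by connectedness, so \eqref{star} says that $y\in N_i$ implies $y\in\lk(v_i)$. Taken over all $y\in\Gamma_i$, this is (i). If $y=x_{i+1}$, then \eqref{star} is vacuous. If $y=x_{j+1}$ with $j>i$, then $N\cap\Gamma_j=N_j$ and $\Gamma_{i+1}\subset\Gamma_j$, so \eqref{star} is (ii) for this $j$.
\end{proof}

\begin{thm}[{Cashen--Edletzberger \cite[Theorem~4.7]{CE}}]\label{main}
For an incomplete, triangle-free graph $\Gamma$ with no separating clique, the following are equivalent.
\begin{enumerate}
\item[(A)] $\Gamma$ admits a FIDL--$\Lambda$.
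\item[(B)] There is a satellite-dismantling sequence $\Gamma=\Gamma_n\supset\dots\supset\Gamma_0$, ending at a square, whose terms are all incomplete and triangle-free with no separating clique, and which has the following property. Write $\{x_{i+1}\}:=\Gamma_{i+1}-\Gamma_i$ and
\[
N_i:=\lk_{\Gamma_{i+1}}(x_{i+1}),\qquad V_i:=\{v\in\Gamma_i\mid N_i\subset\lk_{\Gamma_i}(v)\}.
\]
Then for each $i<n$ there is $v_i\in V_i$ such that, for all $i<j<n$,
\begin{equation}\label{dagger}
x_{i+1}\in N_j\ \text{ and }\ N_j\cap\Gamma_i\neq\emptyset\quad\Longrightarrow\quad v_i\in N_j.\tag{$\dagger$}
\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
Assume (A). Links are convex by Proposition~\ref{convex}. Since $\Gamma$ has a cycle, $\mathcal R_4$ gives a square $\{a,a'\}*\{b,b'\}$. By $\mathcal R_3$, an edge of $[a,a']$ and an edge of $[b,b']$ are the diagonals of a square $\Gamma_0$. This square is convex and incomplete, and has no separating clique.

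Suppose $\Gamma_i\neq\Gamma$ is an induced subgraph with these three properties. Lemma~\ref{grow} gives a vertex $x_{i+1}\notin\Gamma_i$ that has two neighbors in $\Gamma_i$ and is joined in $\Lambda$ to some $v_i\in\Gamma_i$. The induced subgraph $\Gamma_{i+1}:=\Gamma_i\cup\{x_{i+1}\}$ is again convex and incomplete. If $K$ is a clique in $\Gamma_{i+1}$, then $\Gamma_i-K$ is connected. It also contains a neighbor of $x_{i+1}$, because two vertices of the same color cannot both lie in $K$. Thus $K$ does not separate $\Gamma_{i+1}$.

Continue until $\Gamma_n=\Gamma$. Each $\Gamma_i$ is triangle-free, being a subgraph of $\Gamma$. The diagonals of $\Gamma_0$ and the edges $x_{i+1}v_i$ connect each color class, so they are all the edges of $\Lambda$, and Lemma~\ref{translate} applies. Item (i) says that $v_i\in V_i$, so that $x_{i+1}$ is a satellite of $v_i$ in $\Gamma_{i+1}$. Item (ii) is \eqref{dagger}. This proves (B).

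Assume (B). Color $\Gamma_0$ properly, and successively give each $x_{i+1}$ the color of $v_i$. The coloring stays proper because $N_i\subset\lk_{\Gamma_i}(v_i)$. The diagonals of $\Gamma_0$ and the edges $x_{i+1}v_i$ then form a tree pair. Its links are convex by Lemma~\ref{translate}, so it is a FIDL--$\Lambda$ by Proposition~\ref{convex}.
\end{proof}

\begin{remark}
The proof works for any given FIDL--$\Lambda$, with any convex square as $\Gamma_0$. Links in $\Gamma_i$ are intersections of convex sets, so by Proposition~\ref{convex} the restriction of $\Lambda$ to $\Gamma_i$ is a FIDL--$\Lambda$ for $\Gamma_i$. This also recovers \cite[Theorem~4.1]{CE}.
\end{remark}

\section{A search algorithm}\label{search}

The algorithm of \cite[Section~5]{CE} enumerates dismantling sequences. Proposition~\ref{convex} makes that unnecessary, since it constrains the two trees independently. Each can be found by the maximum weight spanning tree criterion for hypertrees, which goes back to Bernstein and Goodman \cite{BG}. We include the short argument.

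Give a pair of distinct vertices $a,a'$ the weight $|\lk(a)\cap\lk(a')|$, and give a tree the sum of the weights of its edges.

\begin{cor}\label{weight}
Let $\Gamma$ be an incomplete, bipartite graph with no separating clique, with color classes $R$ and $B$ and edge set $E$. Every tree on $R$ has weight at most $|E|-|B|$, and every tree on $B$ has weight at most $|E|-|R|$. A tree pair is a FIDL--$\Lambda$ if and only if it attains both bounds.
\end{cor}

\begin{proof}
The weight of a tree $T$ on $R$ is the sum, over $v\in B$, of the number of edges of $T$ with both ends in $\lk(v)$. That number is at most $|\lk(v)|-1$, with equality exactly when $\lk(v)$ is convex. These bounds sum to $|E|-|B|$. Argue likewise for the other color and apply Proposition~\ref{convex}.
\end{proof}

So it suffices to check that $\Gamma$ is bipartite, compute a maximum weight tree on each color class, and compare with the bounds. For a graph with $m$ vertices this takes $O(m^3)$ steps.

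\begin{exam}
The graph of \cite[Example~6.1]{CE} consists of $\{0,2,4\}*\{1,3\}$ and two further vertices, with $\lk(5)=\{0,2\}$ and $\lk(6)=\{0,4\}$. It has 10 edges. The only tree on $\{0,2,4\}$ of weight $10-4$ is the path $2,0,4$. The trees on $\{1,3,5,6\}$ of weight $10-3$ contain the edge $\{1,3\}$ and attach each of $5$ and $6$ to either end of it. Hence there are exactly four FIDL--$\Lambda$. The square $\{0,2\}*\{1,3\}$ is convex in all of them and $\{2,4\}*\{1,3\}$ in none. This explains why the dismantling to the second square in \cite{CE} fails \eqref{dagger}.
\end{exam}

\end{document}
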